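\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\inv}{^{-1}}
\newcommand{\sst}{^{\mathrm{ss}}}
\newcommand{\git}{/\!/}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Tame Actions of Compact Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
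Tolman and Watts extended several theorems on K\"ahler circle actions to symplectic forms that are tamed only by the action. We prove the holomorphic slice theorem, the reduction theorem and the birational equivalence theorem under this hypothesis for all compact groups (connected, for the last), with no condition on the stabilisers and with singular levels allowed. The hypothesis is optimal: a complex manifold with a reductive group action has an analytic Hilbert quotient exactly if it is the semistable set of a possibly degenerate form tamed by the action. We also prove a Hilbert--Mumford criterion on compact manifolds. For the circle, we obtain blow-ups and wall-crossing formulas for arbitrary fixed components and weights.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about quotients of complex manifolds by Hamiltonian actions whose two-form is positive only along the orbits. Tolman and Watts \cite{TW} introduced this condition for the circle, and carried over to it the holomorphic slice theorem, reduction, cutting, blow-up and birational equivalence. They reduce at regular values, they blow up points near which the form tames the complex structure, and they cross critical levels whose fixed points are isolated with weights $\pm\{-1,1,\dots,1\}$ or $\pm\{-2,1,\dots,1\}$. We remove these restrictions, and extend the quotient theory from the circle to all compact groups.

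We need some notation. Let $K$ be a compact Lie group, and let $G=K^\C$ act holomorphically on a complex manifold $(M,J)$. Identify $\fk$ with $\fk^*$ by an invariant inner product. Given $\xi\in\fk$, let $\xi_M$ be the induced vector field and put $e(\xi):=\exp(-i\xi)$, so that $G=K\,e(\fk)$. A \textbf{tame pair} $(\omega,\Phi)$ consists of a form $\omega\in\Omega^2(M)^K$ and a smooth equivariant map $\Phi\colon M\to\fk^*$ such that, for all $\xi\in\fk$,
$$\xi_M\hook\omega=-d\Phi^\xi,\qquad\text{and}\qquad \omega(\xi_M,J\xi_M)>0\ \text{ wherever }\xi_M\neq0.$$
Unless we say so, $\omega$ need not be closed or non-degenerate. For $K=\SS^1$ and $\omega$ symplectic, this is the setting of \cite{TW}. The \textbf{semistable set} and the \textbf{reduced space} are
$$M\sst:=\{x\in M\mid\overline{G\cdot x}\cap\Phi\inv(0)\ne\emptyset\}\qquad\text{and}\qquad M_0:=\Phi\inv(0)/K.$$
An \textbf{analytic Hilbert quotient} of $X$ is a $G$-invariant holomorphic surjection $\pi\colon X\to Q$ such that $\mathcal O_Q=(\pi_*\mathcal O_X)^G$ and $Q$ is covered by Stein open sets with Stein preimages. Invariant holomorphic maps factor through $\pi$, and $\pi$ sends invariant analytic subsets to analytic subsets \cite{HH}.

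\begin{theorem}\label{t:main}
Let $(\omega,\Phi)$ be a tame pair on $M$.
\begin{enumerate}
\item The $G$-action has a holomorphic slice at every point of $\Phi\inv(0)$.
\item The set $M\sst$ is open, and $M_0$ is a normal complex space which is its analytic Hilbert quotient. Conversely, every holomorphic $G$-manifold that has an analytic Hilbert quotient is the semistable set of a tame pair on itself.
\item If $K$ is connected and $M$ is compact, then the Hilbert--Mumford criterion holds and $M\smallsetminus M\sst$ is analytic.
\item If $K$ and $M$ are connected, $\omega$ is symplectic and $\Phi$ is proper, then the reduced spaces at all points in the relative interior of the moment polyhedron are bimeromorphic.
\end{enumerate}
\end{theorem}

The four claims are made precise in Propositions~\ref{p:slice}, \ref{p:reduction}, \ref{p:stability} and \ref{p:birational}. Propositions~\ref{p:blowup} and \ref{p:circle} treat blow-ups and wall-crossing for non-isolated fixed points. We do not revisit cutting, which in \cite{TW} already allows arbitrary fixed sets.

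For K\"ahler forms, Claim (1) and the direct part of Claim (2) are due to Sjamaar \cite{Sj} and Heinzner and Loose \cite{HL}; for Claim (3) see \cite{Ki,GRS}. Claim (4) goes back to Guillemin and Sternberg \cite{GS}; see \cite{Go} for symplectic orbifolds, \cite{DH,Th} for projective varieties, and Fujiki \cite{Fu} and Wang and Yang \cite{WY} for compact K\"ahler manifolds. Two recent papers go beyond the K\"ahler case. Hu and Wang \cite{HW} develop the theory for Hermitian forms that need not be closed, and realise certain complex quotients as reduced spaces. Their forms are positive and of type $(1,1)$, and so give tame pairs. Apostolov, Pym and Streets \cite{APS}, who also credit Delloque, prove part of the Kempf--Ness theorem near the origin of a representation, for symplectic forms that tame $J$ and are standard at the origin.

The difficulty is that a tame pair has no Kempf--Ness function: along an orbit, $\Phi$ is monotone, but it need not be a gradient (Remark~\ref{r:example}). Nor is there a metric that could be compared with a flat one, as in \cite{Sj}. In place of these tools we use a rescaling argument (Lemma~\ref{l:exit}) and a regularisation borrowed from the theory of monotone operators (Lemma~\ref{l:brouwer}). Both rest on the following version of \cite[Lemma 1.1]{TW}. Define the \textbf{weight}
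$$w(x,\xi):=\lim_{t\to\infty}\Phi^\xi(e(t\xi)x)\in(-\infty,\infty].$$

\begin{lemma}\label{l:monotone}
Let $(\omega,\Phi)$ be a tame pair, $x\in M$ and $\xi\in\fk$.
\begin{enumerate}
\item The function $t\mapsto\Phi^\xi(e(t\xi)x)$ is strictly increasing unless $\xi_M(x)=0$.
\item $\Phi^\xi$ is constant along smooth paths of zeros of $\xi_M$. At any accumulation point of $e(t\xi)x$ as $t\to\infty$, we have $\xi_M=0$ and $\Phi^\xi=w(x,\xi)$.
\item If $\Phi(x)=0$, then $G\cdot x\cap\Phi\inv(0)=K\cdot x$ and $G_x=(K_x)^\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of the function in (1) is $\omega(\xi_M,J\xi_M)$. For (2), note that $d\Phi^\xi$ vanishes where $\xi_M$ does, and that $\Phi^\xi$ equals $w(x,\xi)$ along the whole trajectory of an accumulation point. For (3), if $\Phi$ vanishes at $x$ and at $k\,e(\xi)x$, then $\xi_M(x)=0$ by (1).
\end{proof}

\section{Tame Local Normal Form}

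In this section we construct slices. The outline follows \cite[Section 1]{Sj} and \cite[Section 2]{TW}; the new step is Lemma~\ref{l:exit}.

\begin{proposition}\label{p:slice}
Let $(\omega,\Phi)$ be a tame pair and let $p\in\Phi\inv(0)$. Put $H:=G_p=(K_p)^\C$ and $V:=T_pM/T_p(G\cdot p)$. There exist an $H$-invariant open neighbourhood $S$ of $0\in V$ and a $G$-equivariant biholomorphism from $G\times_HS$ onto an open subset of $M$ that sends $[1,0]$ to $p$.
\end{proposition}

We use three standard facts about a closed $G$-invariant subvariety $Y$ of a unitary representation $W$ of $K$; see \cite{Bi,HH,KN,Ne}.
\begin{itemize}
\item[(A1)] The affine quotient $\pi_Y\colon Y\to Y\git G$ is an analytic Hilbert quotient and a topological quotient map. Each fibre contains exactly one closed orbit. It lies in the closure of every other orbit of the fibre, and has smaller dimension.
\item[(A2)] If $y$ is a critical point of $|\cdot|^2$ on $G\cdot y$, then this orbit is closed, the norm attains its minimum on it exactly along $K\cdot y$, and $G_y=(K_y)^\C$.
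\item[(A3)] If $G\cdot y$ is not closed, then for some $\xi\in\fk$ the limit $\lim_{t\to\infty}e(t\xi)y$ exists and is not in $G\cdot y$.
\end{itemize}

Let $Y:=G\times_HV$ and $y_0:=[1,0]$. Choose a vector $w_0$ with stabiliser $K_p$ in a real orthogonal representation of $K$, with complexification $W_1$. Since $w_0$ is real, (A2) applies to it. Embed the $H$-module $V$ in a unitary representation $W_2$ of $K$. Then $[g,v]\mapsto(gw_0,gv)$ is a closed embedding of $Y$ in $W:=W_1\oplus W_2$. Define
$$\rho(y):=|y|^2-|w_0|^2\qquad\text{and}\qquad Y_r:=\{y\in Y\mid\rho(y)<r\}.$$
The function $\rho$ is proper and non-negative on $Y$, vanishes exactly on $K\cdot y_0$, and is convex along each curve $t\mapsto e(t\xi)y$. Thus the $Y_r$ form a basis of neighbourhoods of $K\cdot y_0$, and they are orbitally convex: each such curve lies in $Y_r$ for an interval of times. If $y\in Y_r$, then the minimum of $\rho$ on $\overline{G\cdot y}$ is attained at a point of $Y_r$ whose orbit is closed. So by (A1), $G\cdot Y_r$ is \textbf{saturated}, that is, a union of fibres of $\pi_Y$.

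By Mostow's decomposition \cite{Mo}, $Y\cong K\times_{K_p}(\fk_p^\perp\times V)$ via $[k,\xi,v]\mapsto[k\,e(\xi),v]$. Scaling first $v$ and then $\xi$ to zero gives a $K$-equivariant deformation retraction of $G\cdot Y_r$ onto $K\cdot y_0$.

Bochner linearisation gives a $K_p$-equivariant holomorphic embedding $\sigma$ of a ball in $V$ into $M$, with $\sigma(0)=p$, transverse to $G\cdot p$. Put $\varphi[k\,e(\xi),v]:=k\,e(\xi)\sigma(v)$. The holomorphic map $(g,v)\mapsto g\sigma(v)$ is infinitesimally $H$-invariant, so it descends locally to $Y$, and near $y_0$ the result is $\varphi$. Hence $\varphi$ is a $K$-equivariant local biholomorphism along $K\cdot y_0$, and it is injective on that orbit. It therefore maps some $Y_R$ biholomorphically onto a neighbourhood of $K\cdot p$. An equivariant holomorphic map on an orbitally convex open set extends $G$-equivariantly \cite[Proposition 1.4]{Sj}, so we obtain a $G$-equivariant local biholomorphism
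$$\varphi\colon G\cdot Y_R\to M.$$
Pull $(\omega,\Phi)$ back by $\varphi$, keeping the same names. By the retraction above and Lemma~\ref{l:monotone}(2),
\begin{equation}\label{e:fixed}
\Phi^\xi(y)=0\quad\text{whenever } y\in G\cdot Y_R\text{ and }\xi_Y(y)=0.
\end{equation}

\begin{lemma}\label{l:exit}
For every $r\in(0,R)$ there exists $s\in(0,r)$ so that the following holds. If $y\in Y_s$, $\xi\in\fk$ and $\Phi^\xi(e(\xi)y)\le0$, then $e(\xi)y\in Y_r$.
\end{lemma}

\begin{proof}
Suppose not. After shortening the vectors $\xi$, we find $y_n\in Y$ and $\xi_n\in\fk$ such that $\rho(y_n)\to0$, the points $z_n:=e(\xi_n)y_n$ satisfy $\rho(z_n)=r$, and
\begin{equation}\label{e:negative}
\Phi^{\xi_n}\le0\quad\text{on the arc }\gamma_n:=\{e(t\xi_n)y_n\mid0\le t\le1\}.
\end{equation}
By convexity, $\rho\le r$ on $\gamma_n$. Conjugating by $K$, we may assume that every $\xi_n$ lies in the Lie algebra $\ft$ of a maximal torus. Choose coordinates on $W$ in which $e(\xi)$, for $\xi\in\ft$, multiplies the $j$th coordinate by $e^{\lambda_j(\xi)}$. Write $\supp v:=\{j\mid v_j\ne0\}$. We pass to subsequences freely; in particular, $y_n\to y\in K\cdot y_0$ and $z_n\to z$.

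We first choose a time scale. Let $m_n:=\max_{j\in\supp y}|\lambda_j(\xi_n)|$, with $m_n=0$ if $y=0$. There are two cases.
\begin{itemize}
\item[(a)] $m_n\ge2\tau$ for some $\tau>0$. Put $\eta_n:=\xi_n/m_n$ and $x_n:=e(\tau\eta_n)y_n$.
\item[(b)] $m_n\to0$. Then $z_j=y_j$ for $j\in\supp y$. Since $z\ne y$, the set $I:=\supp z\smallsetminus\supp y$ is non-empty, and $\lambda_j(\xi_n)\to+\infty$ for $j\in I$. Put $\tau:=1$, $\eta_n:=\xi_n/\min_{j\in I}\lambda_j(\xi_n)$ and $x_n:=e(-\eta_n)z_n$.
\end{itemize}
In both cases $e(t\eta_n)x_n\in\gamma_n$ for $|t|\le\tau$ and large $n$. As the arcs are uniformly bounded,
\begin{equation}\label{e:decay}
|(x_n)_j|\le Ce^{-\tau|\lambda_j(\eta_n)|}\quad\text{for all }j.
\end{equation}
Therefore the vectors $(\eta_n)_W(x_n)$ are bounded, even though the $\eta_n$ need not be.

We may assume that $x_n\to x$ and $\lambda_j(\eta_n)\to l_j\in[-\infty,\infty]$. By \eqref{e:decay}, $l_j$ is finite for $j\in\supp x$. The stabiliser of $x$ in $\ft$ is $\ft_x=\bigcap_{j\in\supp x}\ker\lambda_j$. Write $\eta_n=\eta_n'+\zeta_n$ with $\zeta_n\in\ft_x$ and $\eta_n'\perp\ft_x$. Then $\eta_n'$ converges to some $\eta\in\ft$ with $\lambda_j(\eta)=l_j$ for $j\in\supp x$.

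In case (a), $\supp x=\supp y$ and $x=e(\tau\eta)y$, and $|l_j|=1$ for some $j\in\supp x$. In case (b), $l_j=0$ and $x_j=y_j$ on $\supp y$, while $l_j\ge1$ on the rest of $\supp x$, with equality for some $j$; thus $y=\lim_{t\to-\infty}e(t\eta)x$. In both cases $\eta_Y(x)\neq0$, and Lemma~\ref{l:monotone} gives
\begin{equation}\label{e:positive}
\lim_{n\to\infty}\Phi^{\eta_n'}(x_n)=\Phi^\eta(x)>\Phi^\eta(y)=0.
\end{equation}

It remains to control $\zeta_n$. By \eqref{e:fixed}, $\Phi^{\zeta_n}(x)=0$. Extend $\omega$ and $\Phi$ to a ball around $x$ in $W$ by pulling back under the nearest-point retraction onto $Y$. This retraction is $K$-equivariant, so the identity $\zeta_W\hook\omega=-d\Phi^\zeta$ persists. The vector field $(\zeta_n)_W$ is linear and vanishes at $x$. On the segment from $x$ to $x_n$, its norm is therefore at most
$$|(\zeta_n)_W(x_n)|=|(\eta_n)_W(x_n)-(\eta_n')_W(x_n)|,$$
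which is bounded. Hence $|\Phi^{\zeta_n}(x_n)|\le C'|x_n-x|\to0$. With \eqref{e:positive}, this shows that $\Phi^{\eta_n}(x_n)>0$ for large $n$. Since $\eta_n$ is a positive multiple of $\xi_n$ and $x_n\in\gamma_n$, this contradicts \eqref{e:negative}.
\end{proof}

\begin{lemma}\label{l:meet}
Let $p,p'\in\Phi\inv(0)$, possibly equal. Choose $(Y,\varphi,r,s)$ for $p$ and $(Y',\varphi',r',s')$ for $p'$ as above. If $y\in Y_s$, $y'\in Y'_{s'}$ and $e(\xi)\varphi(y)=\varphi'(y')$, then there exists $t\in[0,1]$ with $e(t\xi)y\in Y_r$ and $e((t-1)\xi)y'\in Y'_{r'}$.
\end{lemma}

\begin{proof}
Let $h(t):=\Phi^\xi(e(t\xi)\varphi(y))$. By Lemma~\ref{l:exit}, the first inclusion holds if $t=0$ or $h(t)\le0$, and the second holds if $t=1$ or $h(t)\ge0$. Take $t=0$ if $h(0)\ge0$, take $t=1$ if $h(1)\le0$, and otherwise take a zero of $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:slice}]
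The set $G\cdot Y_s$ has the form $G\times_HS$, so it suffices to show that $\varphi$ is injective on it. Since $G=K\,e(\fk)$ and $Y_s$ is $K$-invariant, we need only consider an equality $\varphi(e(\xi)y)=\varphi(y')$ with $y,y'\in Y_s$. For the $t$ given by Lemma~\ref{l:meet}, the points $e(t\xi)y$ and $e((t-1)\xi)y'$ lie in $Y_r$ and have the same image. As $\varphi$ is injective on $Y_r$, they coincide. Thus $e(\xi)y=y'$.
\end{proof}

From now on we identify $G\cdot Y_s$ with its image, and call it a \textbf{slice neighbourhood} $U_p$ of $p$. If $K$ is a torus, then every point has one, because we may add a constant to $\Phi$.

\section{Tame Reduction}

We now show that reduced spaces are complex spaces, whether or not the level is regular, and that every analytic Hilbert quotient of a manifold arises in this way.

\begin{proposition}\label{p:reduction}
Let $(\omega,\Phi)$ be a tame pair on $M$.
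\begin{enumerate}
\item The set $M\sst$ is open. For $x\in M\sst$, the set $\overline{G\cdot x}\cap\Phi\inv(0)$ is a single $K$-orbit $\pi(x)$.
\item The space $M_0$ has a normal complex structure for which $\pi\colon M\sst\to M_0$ is an analytic Hilbert quotient. Near $[p]$ it is isomorphic to $V\git H$.
\item An orbit in $M\sst$ is closed in $M\sst$ exactly if it meets $\Phi\inv(0)$.
\end{enumerate}
Conversely, if a holomorphic $G$-manifold $X$ has an analytic Hilbert quotient, then it carries a tame pair, with $\omega$ exact and of type $(1,1)$, such that $X\sst=X$.
\end{proposition}

We cannot find zeros of $\Phi$ by minimising a function. Instead we add a small multiple of the identity, as one does for monotone operators \cite{Mi}.

\begin{lemma}\label{l:brouwer}
Let $x\in M$. Either $w(x,u)<0$ for some $u\in\fk$, or there exist $\xi_n\in\fk$ with $\Phi^{\xi_n}(e(\xi_n)x)\le0$ and $\Phi(e(\xi_n)x)\to0$.
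\end{lemma}

\begin{proof}
Given $\eps>0$, Lemma~\ref{l:monotone} gives
$$\langle\Phi(e(\xi)x)+\eps\xi,\xi\rangle\ge\Phi^\xi(x)+\eps|\xi|^2,$$
which is positive for large $|\xi|$. By Brouwer's theorem there exists $\xi_\eps$ with $\Phi(e(\xi_\eps)x)=-\eps\xi_\eps$. If $\liminf_{\eps\to0}\eps|\xi_\eps|=0$, the second alternative holds. Otherwise $\eps|\xi_\eps|\ge c>0$ for small $\eps$, so $|\xi_\eps|\to\infty$. The unit vectors $u_\eps:=\xi_\eps/|\xi_\eps|$ satisfy $\Phi^{u_\eps}(e(tu_\eps)x)\le-c$ for all $t\le|\xi_\eps|$. Any accumulation point $u$ of the $u_\eps$ then has $w(x,u)\le-c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:reduction}]
Fix $p\in\Phi\inv(0)$ and a slice neighbourhood $U_p=G\cdot Y_s$. We claim that each fibre of $\pi_Y$ in $U_p$ contains exactly one $K$-orbit of zeros of $\Phi$, and that this $K$-orbit lies in $\overline{Y_r}$ and in the closed $G$-orbit of the fibre.

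Let $y\in Y_s$. If $w(y,u)<0$, then by Lemma~\ref{l:exit} the ray $e(tu)y$, $t\geq0$, stays in $Y_r$. It then accumulates in $Y_R$, so $w(y,u)=0$ by Lemma~\ref{l:monotone}(2) and \eqref{e:fixed}, which is absurd. Thus the second alternative of Lemma~\ref{l:brouwer} holds. By Lemma~\ref{l:exit}, the points $e(\xi_n)y$ lie in $Y_r$. They accumulate at a zero of $\Phi$ in $\overline{Y_r}\cap\overline{G\cdot y}$.

Next, let $y\in U_p$ be any zero of $\Phi$. If $G\cdot y$ is not closed in $Y$, then (A3) gives $\xi$ and a limit $y_\infty\ne y$, which lies in $U_p$ by saturation. Then $\Phi^\xi(y_\infty)>\Phi^\xi(y)=0$, contradicting \eqref{e:fixed}. The claim now follows from (A1) and Lemma~\ref{l:monotone}(3).

By the claim, $U_p\subset M\sst$. On the other hand, if $p\in\overline{G\cdot x}$, then $x$ lies in every slice neighbourhood of $p$. Hence $M\sst=\bigcup_pU_p$ is open. If $K\cdot p\ne K\cdot p'$, choose $r$ and $r'$ so that $\varphi(Y_r)$ and $\varphi'(Y'_{r'})$ are disjoint. By Lemma~\ref{l:meet}, $U_p\cap U_{p'}=\emptyset$, so no orbit closure contains both $p$ and $p'$. This proves (1).

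It follows that $U_p$ is the preimage under $\pi$ of the open set $(U_p\cap\Phi\inv(0))/K$, and that $\pi$ and $\pi_Y$ have the same fibres in $U_p$. The map $\pi$ is continuous: if $\pi(x)=[p]$, then $x\in U_p$ and $\pi(U_p)\subset\overline{Y_r}/K$, where $r$ is as small as we like. So $\pi$ induces a continuous bijection $\pi_Y(U_p)\to\pi(U_p)$. Its inverse is induced by the inclusion of $\Phi\inv(0)$, and is continuous too. Consequently the Hausdorff space $M_0$, with the sheaf $(\pi_*\mathcal O)^G$, is locally isomorphic to the normal variety $Y\git G\cong V\git H$. Claims (2) and (3) now follow from (A1) and the claim.

For the converse, let $\pi\colon X\to Q$ be an analytic Hilbert quotient. Choose a smooth partition of unity $\chi_i$ subordinate to a locally finite cover $\{Q_i\}$ of $Q$ with each $\pi\inv(Q_i)$ Stein. Choose $K$-invariant strictly plurisubharmonic exhaustion functions $\rho_i\ge0$ on $\pi\inv(Q_i)$. Put
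$$\rho:=\sum_i(\chi_i\circ\pi)\rho_i,\qquad\alpha:=-d\rho\circ J,\qquad\omega:=d\alpha,\qquad\Phi^\xi:=\alpha(\xi_X).$$
Then $\xi_X\hook\omega=-d\Phi^\xi$ and $\Phi^\xi(x)=\frac{d}{dt}\big|_0\rho(e(t\xi)x)$. The functions $\chi_i\circ\pi$ are constant on orbits, so
$$\omega(\xi_X,J\xi_X)\big|_x=\sum_i\chi_i(\pi(x))\,\frac{d^2}{dt^2}\Big|_0\rho_i(e(t\xi)x)>0\quad\text{if }\xi_X(x)\ne0.$$
Finally, $\rho$ is an exhaustion of each fibre of $\pi$. It thus has a minimum on each orbit closure, and $\Phi$ vanishes there.
\end{proof}

\begin{remark}
Suppose that the action on $\Phi\inv(0)$ is locally free, so that $M_0$ is an orbifold. By tameness, $d\Phi$ is surjective at $x\in\Phi\inv(0)$, and the complex subspace $\ker d\Phi\cap J\ker d\Phi$ meets $T_x(K\cdot x)$ trivially. Counting dimensions, this subspace maps isomorphically onto $T_{[x]}M_0$. So if $J$ tames $\omega$ at $x$, then the reduced form is tamed at $[x]$, as in \cite[Proposition 3.1]{TW}.
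\end{remark}

\section{Tame Blow-Ups}

Here we extend \cite[Proposition 5.1]{TW} to centres of any dimension. Case (a) below is an adaptation of the K\"ahler argument. In case (b), nothing is assumed beyond tameness of the pair.

\begin{proposition}\label{p:blowup}
Let $(\omega,\Phi)$ be a tame pair with $\omega$ symplectic. Let $q\colon\widehat M\to M$ be the blow-up along a compact $G$-invariant complex submanifold $Z$ of positive codimension, and let $\cE$ be the Poincar\'e dual of the exceptional divisor $E$. Assume either that
\begin{itemize}
\item[(a)] $J$ tames $\omega$ at each point of $Z$; or that
\item[(b)] $K=\SS^1$ and $Z$ is a union of components of $M^{\SS^1}$.
\end{itemize}
Given a neighbourhood $O$ of $Z$, for all small $t>0$ there is a tame pair $(\widehat\omega,\widehat\Phi)$ on $\widehat M$, equal to $(q^*\omega,q^*\Phi)$ outside $q\inv(O)$, such that $\widehat\omega$ is symplectic and $[\widehat\omega]=q^*[\omega]-t\cE$.
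\end{proposition}

\begin{proof}
In case (b) we first adjust $\omega$. Near $p\in Z$, choose holomorphic coordinates $(u,v)$ in which the action is linear and $Z=\{v=0\}$. The generator $\xi_M$ takes values in the $v$-summand, and is an invertible linear function of $v$. By invariance the two summands are $\omega_p$-orthogonal, so $\omega_p$ is non-degenerate on each. Tameness at $(0,\eps v)$, as $\eps\to0$, gives $\omega_p(v,Jv)\ge0$. Let $N$ be an invariant function, equal near $Z$ to the squared distance from $Z$, whose support is a compact subset of $O$ containing no fixed points outside $Z$. Put $\alpha:=-dN\circ J$. Then $d\alpha_p(v,Jv)>0$ for $v\ne0$, and so $d\alpha(\xi_M,J\xi_M)\ge0$ near $Z$. Hence, for small $\eps>0$, the pair $(\omega+\eps\,d\alpha,\Phi+\eps\,\alpha(\xi_M))$ is tame and symplectic. Replacing $(\omega,\Phi)$ by it, we may assume that $\omega_p(v,Jv)>0$ for all $p\in Z$ and $v\ne0$.

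Fix Riemannian metrics, and a compact neighbourhood $B\subset O$ of $Z$ on which $J$ tames $\omega$ in case (a), and $\omega(\xi_M,J\xi_M)\ge c|\xi_M|^2$ with $c>0$ in case (b). The bundle $\mathcal O(-E)$ has an invariant Hermitian metric whose Chern form $\eta$ is supported in $q\inv(B)$ and is positive on $\ker q_*$; see \cite[Section 3.3.3]{Vo} and average. The Chern connection provides a moment map $\chi$ for $\eta$, also supported in $q\inv(B)$. Put $\widehat\omega:=q^*\omega+t\eta$ and $\widehat\Phi:=q^*\Phi+t\chi$.

Let $A$ be an endomorphism of $T\widehat M$, defined over a compact set, that agrees with the complex structure $\widehat J$ on $\ker q_*$. By compactness, $\eta(X,AX)+C|q_*X|^2\ge c'|X|^2$ for some $C,c'>0$. Therefore, for $0<t\le c/C$,
\begin{equation}\label{e:blowup}
q^*\omega(X,AX)\ge c|q_*X|^2\quad\Longrightarrow\quad\widehat\omega(X,AX)\ge tc'|X|^2.
\end{equation}
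Take $A=\widehat J$. In case (a), \eqref{e:blowup} shows that $\widehat J$ tames $\widehat\omega$ on $q\inv(B)$, and we are done. In case (b), it shows that the new pair is tame.

To prove non-degeneracy in case (b), choose a constant complex structure $I$ on the $u$-summand that tames $\omega_p$ there. Then $I\oplus J$ tames $\omega$ on a compact neighbourhood of $p$. Over the chart, the blow-up is the product of the $u$-space with the blow-up of the $v$-space, so \eqref{e:blowup} applies with $A=I\oplus\widehat J$. Finitely many such neighbourhoods cover a neighbourhood of $Z$. On the remaining compact part of $q\inv(B)$, the form $q^*\omega$ is non-degenerate, and hence so is $\widehat\omega$ for small $t$.
\end{proof}

\section{Tame Stability}

To compare different reduced spaces, we need to know more about semistable sets. In this section and the next, $K$ is connected, with maximal torus $T$.

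\begin{proposition}\label{p:stability}
Let $(\omega,\Phi)$ be a tame pair on a compact manifold $M$.
\begin{enumerate}
\item A point $x$ is semistable exactly if $w(x,\xi)\ge0$ for all $\xi\in\fk$.
\item The set $M\smallsetminus M\sst$ is analytic.
\item As the tame pair varies, only finitely many sets $M\sst$ occur.
\end{enumerate}
\end{proposition}

We begin with two lemmas on the circle. Given a representation $V$ of $\C^\times$, write $V=V_-\oplus V_0\oplus V_+$ and $v=(v_-,v_0,v_+)$ according to the signs of the weights.

\begin{lemma}\label{l:circle}
Let $(\omega,\Psi)$ be a tame pair for $\SS^1$, let $p$ be a fixed point, and let $U_p\subset V$ be a slice neighbourhood for $\Psi-\Psi(p)$. For $v\in U_p$, the limit $\lim_{t\to\infty}\Psi(e^t\cdot v)$ equals $\Psi(p)$ if $v_+=0$, and is greater than $\Psi(p)$ otherwise. The symmetric statement holds for $v_-$ and $t\to-\infty$.
\end{lemma}

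\begin{proof}
If $v_+=0$, then $e^t\cdot v\to(0,v_0,0)$, and \eqref{e:fixed} applies. Otherwise we may take $v\in Y_s$; the ray leaves $Y_r$, and Lemma~\ref{l:exit} applies.
\end{proof}

\begin{lemma}\label{l:extend}
Let $U\subset V$ be a saturated open set, and put $U^+:=\{v\in U\mid v_+\ne0\}$. If $A$ is an invariant analytic subset of $U^+$, then $A\cup(U\smallsetminus U^+)$ is analytic in $U$.
\end{lemma}

\begin{proof}
The action on $U^+$ is proper, so $B:=U^+/\C^\times$ is an orbifold. The map $B\to\pi_V(U)$ is proper: a point of $B$ has a representative $u$ with $|u_+|=1$, and the invariant monomials then bound $u_0$ and $u_-$. Let $\Gamma\subset U\times B$ be the analytic set of all $(v,[u])$ such that $\pi_V(v)=\pi_V(u)$ and
$$m(v)\,m'(u)=m'(v)\,m(u)$$
for all monomials $m,m'$ of the same positive weight. The projection $\Gamma\to U$ is proper.

The fibre of $\Gamma$ over $v\in U^+$ is the single point $[v]$. To see this, take a coordinate $z_j$ of weight $a>0$ with $v_j\ne0$. Comparing powers of $z_j$ and of a positive-weight coordinate that is non-zero at $u$ shows that $u_j\ne0$, so we may rescale $u$ to have $u_j=v_j$. If $m$ has weight divisible by $a$, then comparing $m z_j^N$, for large $N$, with a power of $z_j$ gives $m(u)=m(v)$. These monomials separate $\Z_a$-orbits, so $[u]=[v]$.

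By Remmert's proper mapping theorem, the image of $\Gamma\cap(U\times A/\C^\times)$ in $U$ is analytic. It meets $U^+$ in $A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stability}]
If all the weights of $x$ are non-negative, then $x\in M\sst$ by Lemma~\ref{l:brouwer} and compactness. For the other direction, fix a unit vector $\xi$. Let $P_\xi$ be the parabolic subgroup of all $g\in G$ for which $l:=\lim_{t\to\infty}e(t\xi)\,g\,e(-t\xi)$ exists. Then $G=KP_\xi$, and $l$ lies in the centraliser of $\xi$, which is connected. If the ray $e(t\xi)x$ accumulates at $x_\infty$, then $e(t\xi)gx$ accumulates at $lx_\infty$, which is joined to $x_\infty$ by zeros of $\xi_M$. By Lemma~\ref{l:monotone}(2), $w(\cdot,\xi)$ is therefore $P_\xi$-invariant. For $k\in K$ and $g\in P_\xi$ we get
$$|\Phi(kgx)|\ge-\Phi^\xi(gx)\ge-w(gx,\xi)=-w(x,\xi).$$
So $x\notin M\sst$ if $w(x,\xi)<0$. This proves (1).

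Let $\Phi_T$ be the restriction of $\Phi$ to $\ft$, and put $\Delta_x:=\Phi_T\big(\overline{T^\C\cdot x}\big)$. Applying (1) to $\Phi_T-a$ shows that
$$\Delta_x=\{a\in\ft^*\mid a(\xi)\le w(x,\xi)\text{ for all }\xi\in\ft\}.$$
Hence $\Delta_x$ is convex, with support function $w(x,\cdot)$. For a dense set of $\xi$, the zeros of $\xi_M$ are fixed by $T$. By Lemma~\ref{l:monotone}(2), $\Delta_x$ is thus the convex hull of the finite set $\Phi_T\big(\overline{T^\C\cdot x}\cap M^T\big)$; this extends a theorem of Atiyah \cite{At}. By (1), $x$ is semistable exactly if $0\in\Delta_{kx}$ for all $k\in K$. So $M\sst$ is determined by the list of those collections of components of $M^T$ whose images have $0$ in their convex hull. This proves (3).

For each of the finitely many polytopes $\Delta_x$ that miss $0$, choose an integral $\lambda\in\ft$ that is negative on it. Then $M\smallsetminus M\sst$ is the finite union of the sets $K\cdot Z_\lambda$, where $Z_\lambda:=\{x\mid w(x,\lambda)<0\}$. Since $Z_\lambda$ is $P_\lambda$-invariant, $K\cdot Z_\lambda$ is the image of $\{(gP_\lambda,x)\mid g\inv x\in Z_\lambda\}$ under the proper projection $G/P_\lambda\times M\to M$. By Remmert's theorem, it suffices to show that $Z_\lambda$ is analytic.

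Consider the circle generated by $\lambda$. The function $w:=w(\cdot,\lambda)$ is lower semicontinuous and takes finitely many values, so each set $\{w\ge c\}$ is open. We show by descending induction on the negative values $c$ of $w$ that $Z_\lambda$ is analytic in $\{w\ge c\}$. It is analytic in $\{w>c\}$, either by induction or because it misses that set. A point with $w=c$ lies in a slice neighbourhood $U_p$ of a fixed point with $\Phi^\lambda(p)=c$. By Lemma~\ref{l:circle}, $w>c$ on $U_p^+$ and $w=c$ on $U_p\smallsetminus U_p^+$. So $Z_\lambda\cap U_p$ is analytic by Lemma~\ref{l:extend}. This proves (2).
\end{proof}

\begin{remark}\label{r:example}
In Claim (1), compactness of $M$ cannot be weakened to properness of $\Phi$. Let $M=G=(\C^\times)^2$, with logarithmic coordinates $s_j+i\theta_j$, and put
$$\Phi=(\arctan s_1-s_2,\ s_1+\arctan s_2),\qquad\omega=d\Phi_1\wedge d\theta_1+d\Phi_2\wedge d\theta_2.$$
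The Jacobian of $\Phi$ has positive definite symmetric part, so $\omega$ is symplectic and tamed by $J$. The Jacobian is not symmetric, so there is no Kempf--Ness function. The map $\Phi$ is proper and vanishes at the identity, so every point is semistable. Yet $w(x,(1,0))=\frac\pi2-s_2$, which can be negative.
\end{remark}

\section{Tame Birational Equivalence}

We first compare reduced spaces for general connected groups, and then describe the wall-crossing explicitly for the circle. A \textbf{modification} is a proper holomorphic surjection that is biholomorphic over the complement of a nowhere dense analytic set with nowhere dense preimage. Call two compact complex spaces \textbf{linked} if they are joined by a finite chain of modifications, each going in either direction; linked spaces are bimeromorphic.

If $M$ is connected, call $x\in M$ \textbf{stable} if $G\cdot x$ meets $\Phi\inv(0)$ and has the largest dimension among the orbits in $M$. Given $a$ in the positive Weyl chamber $\ft^*_+$, let $M_a:=\Phi\inv(K\cdot a)/K$. This is the reduced space of the product of $M$ with the K\"ahler coadjoint orbit through $-a$, so it is a normal complex space by Proposition~\ref{p:reduction}.

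\begin{proposition}\label{p:birational}
Let $M$ be connected.
\begin{enumerate}
\item Let $(\omega,\Phi)$ be a tame pair with $\omega$ symplectic and $\Phi$ proper, and put $\Delta:=\Phi(M)\cap\ft_+^*$. Then $M_a$ and $M_b$ are linked for all $a,b$ in the relative interior of $\Delta$.
\item If $M$ is compact, then the reduced spaces of any two tame pairs that have stable points are linked.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{l:modification}
Let $(\omega,\Phi)$ and $(\omega',\Phi')$ be tame pairs on a connected manifold $M$, with non-empty, compact and connected reduced spaces $M_0$ and $M_0'$. If $\Phi$ has a stable point and $(\Phi')\inv(0)\subset M\sst$, then there is a modification $f\colon M_0'\to M_0$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be the two semistable sets. Since $X$ is open and invariant, $X'\subset X$, and this inclusion induces a holomorphic map $f$. Each component of $X$ is invariant and contains the closures in $X$ of its orbits, so distinct components have disjoint open images in $M_0$. Hence $X$ is connected.

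The points of $X$ whose orbits do not have the largest dimension form an invariant analytic set; let $A\subset M_0$ be its image. By (A1), the set $X^s:=\pi\inv(M_0\smallsetminus A)$ consists exactly of the stable points, and each fibre of $\pi$ in $X^s$ is a single orbit. As $X^s$ is non-empty, it is dense in $X$ and so meets $X'$. The open set $X^s\cap X'$ is a union of fibres of either quotient map. By uniqueness of analytic Hilbert quotients, $f$ maps $f\inv(M_0\smallsetminus A)$ biholomorphically onto a non-empty open subset of $M_0\smallsetminus A$. This subset is also closed, because $f$ is proper. Both reduced spaces are connected and normal, hence irreducible. So $M_0\smallsetminus A$ is connected, and $A$ and $f\inv(A)$ are nowhere dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:birational}]
We start with (2). Given the two pairs, $(\omega_t,\Phi_t):=(1-t)(\omega,\Phi)+t(\omega',\Phi')$ is a tame pair for each $t\in[0,1]$, with weights $w_t=(1-t)w+tw'$. The $\Phi$-stable points form a non-empty open set, and the $\Phi'$-semistable points are dense by Proposition~\ref{p:stability}(2). So there is a point $x$ of both kinds, and we may assume that $\Phi(x)=0$. By Proposition~\ref{p:stability}(1), $x$ is $\Phi_t$-semistable for all $t$.

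In fact $x$ is $\Phi_t$-stable for $t<1$. Otherwise, (A3) and \eqref{e:fixed}, applied in a slice neighbourhood for $\Phi_t$ that contains $x$, give $\xi$ with $\xi_M(x)\ne0$ and $w_t(x,\xi)=0$. But $w(x,\xi)>\Phi^\xi(x)=0$ and $w'(x,\xi)\ge0$, a contradiction.

Thus every $\Phi_t$ has a stable point, and its reduced space is connected by Proposition~\ref{p:stability}(2). By compactness, $\Phi_{t'}\inv(0)$ lies in the $\Phi_t$-semistable set for all $t'$ near $t$. By Lemma~\ref{l:modification}, being linked is an equivalence relation on $[0,1]$ with open classes. This proves (2).

For (1) we use the following facts \cite[Theorems 1.1 and 3.1]{LMTW}. The set $\Delta$ is convex and the fibres of $\Phi$ are connected. There is an open face $\sigma$ of $\ft_+^*$ such that $\Delta\cap\sigma$ is dense in $\Delta$, and $M_\sigma:=\Phi\inv(\sigma)$ is a connected symplectic submanifold. If $L$ is the stabiliser of the points of $\sigma$, then $K\times_LM_\sigma$ is open in $M$, and $[L,L]$ acts trivially on $M_\sigma$. Moreover, the $T$-moment map $\Phi|_{M_\sigma}$ is proper as a map to the convex set $\sigma$, so it is open as a map onto its image \cite{BK}.

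The relative interior $\Delta^\circ$ lies in $\sigma$. For $b\in\sigma$, the coadjoint orbits through $-b$ are all the same complex manifold $K/L$. We thus have tame pairs on the fixed manifold $N:=M\times K/L$, with moment maps $\Phi_b(x,kL)=\Phi(x)-k\cdot b$ and reduced spaces $M_b$. As $\Phi$ is proper, $\Phi_b\inv(0)$ lies in the $\Phi_a$-semistable set for $b$ near $a$. Since $\Delta^\circ$ is connected, by Lemma~\ref{l:modification} it suffices to find a $\Phi_a$-stable point for each $a\in\Delta^\circ$.

Choose $x\in\Phi\inv(a)$ whose stabiliser algebra $\ft_x\subset\ft$ has the least dimension. In the symplectic normal form for $M_\sigma$ near $T\cdot x$, the moment map is $a+\nu+\frac12\sum_j|z_j|^2\alpha_j$. Here $\nu$ ranges over the annihilator of $\ft_x$, and the $\alpha_j$ are the weights of $\ft_x$ on the symplectic slice. Since $a\in\Delta^\circ$, openness implies that the cone generated by the $\alpha_j$ is a linear subspace. So $\sum_jc_j\alpha_j=0$ for some $c_j>0$. The points with $\nu=0$ and $|z_j|^2=\eps c_j$ lie in $\Phi\inv(a)$, and minimality forces every $\alpha_j$ to vanish. Hence $\fk_x=[\fl,\fl]+\ft_x$ acts trivially on $T_xM_\sigma$, and also on $\fl/\fk_x$.

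The point $z:=(x,L)$ is a zero of $\Phi_a$ with stabiliser $K_x$. As real representations of $\fk_x$,
$$T_zN\cong T_xM_\sigma\oplus(\fk/\fl)^{\oplus2}\qquad\text{and}\qquad T_z(G\cdot z)\cong(\fl/\fk_x)^{\oplus2}\oplus(\fk/\fl)^{\oplus2}.$$
So $\fk_x$ acts trivially on the slice at $z$. By Proposition~\ref{p:slice}, all orbits near $z$ have the same dimension. As $N$ is connected, this dimension is the largest one, and $z$ is stable.
\end{proof}

We end with the circle. Write $\PP(V_\pm):=(V_\pm\smallsetminus\{0\})/\C^\times$ for the weighted projective spaces, and let $\sigma_s$ denote the reduced form at the level $s$.

\begin{proposition}\label{p:circle}
Let $(\omega,\Psi)$ be a tame pair for $\SS^1$ with $\omega$ closed and $\Psi$ proper. Fix $a_-<0<a_+$, and assume that the fixed set $F$ of $\Psi\inv(a_-,a_+)$ lies in $\Psi\inv(0)$. Assume that each of its components $F_1,\dots,F_k$ has weights of both signs. Let $d_j^\pm>0$ be the greatest common divisor of the positive, respectively negative, weights at $F_j$, and put $\ell_j:=\operatorname{lcm}(d_j^-,d_j^+)$.
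\begin{enumerate}
\item The set $\C^\times\cdot\Psi\inv(s)$ is the same set $U_-$ for all $s\in(a_-,0)$, and the same set $U_+$ for all $s\in(0,a_+)$. The orbifolds $X_\pm:=U_\pm/\C^\times$ have modifications $f_\pm\colon X_\pm\to M_0$ that are biholomorphic over $M_0\smallsetminus F$ and have fibre $\PP(V_\pm)$ over each point of $F$.
\item The normalisation $\widehat X$ of $X_-\times_{M_0}X_+$ is an orbifold, and the projections $q_\pm\colon\widehat X\to X_\pm$ are weighted blow-ups along $f_\pm\inv(F)$. The preimage of $F_j$ in $\widehat X$ is a divisor $E_j$, fibred over $F_j$ with fibre $\PP(V_-)\times\PP(V_+)$.
\item Let $\eta_\pm$ be the Euler class of $U_\pm\to X_\pm$, and $\cE_j$ the Poincar\'e dual of $E_j$. There exists $\kappa\in H^2(M_0;\R)$ such that, for $s$ in the corresponding interval,
$$[\sigma_s]=f_\pm^*\kappa-2\pi s\,\eta_\pm;\qquad\text{moreover,}\qquad q_+^*\eta_+=q_-^*\eta_-+\sum_{j=1}^k\frac{\cE_j}{\ell_j}.$$
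\end{enumerate}
\end{proposition}

\begin{proof}
If $x$ is not fixed, then $\Psi(\C^\times\cdot x)$ is an open interval. By properness and Lemma~\ref{l:monotone}(2), its finite endpoints are values of $\Psi$ at fixed points of $\overline{\C^\times\cdot x}$. Hence $U_\pm$ is independent of $s$ and is contained in $M\sst$. This inclusion induces $f_\pm$. Over $M_0\smallsetminus F$, the sets $U_-$, $U_+$ and $M\sst$ all equal $\C^\times\cdot(\Psi\inv(0)\smallsetminus F)$. In a slice neighbourhood of $p\in F$, Lemma~\ref{l:circle} shows that $U_\pm=\{v_\pm\ne0\}$. This proves (1).

Given $u\in\C$, let $u^{\alpha}v_\pm$ denote the result of multiplying each coordinate of $v_\pm$ by $u$ raised to the absolute value of its weight. Let $(\lambda,\mu)\in(\C^\times)^2$ act on $P:=(V_-\smallsetminus\{0\})\times V_0\times(V_+\smallsetminus\{0\})\times\C$ by
$$(v_-,v_0,v_+,u)\mapsto(\lambda^\alpha v_-,\,v_0,\,\mu^\alpha v_+,\,\lambda\inv\mu\inv u).$$
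This action is proper with finite stabilisers. The maps
$$s_+:=(u^\alpha v_-,v_0,v_+)\qquad\text{and}\qquad s_-:=(v_-,v_0,u^\alpha v_+)$$
descend to maps from $P/(\C^\times)^2$ to $\{v_\pm\ne0\}/\C^\times$. These are the weighted blow-ups of $\{v_\mp=0\}$. Together they give a holomorphic bijection onto the fibre product over $V\git\C^\times$. It is biholomorphic where $u\ne0$, and the locus $u=0$ is $\PP(V_-)\times V_0\times\PP(V_+)$. It is also proper: once we arrange that $|v_-|=|v_+|=1$, the invariant monomials bound $v_0$ and $u$. Since $P/(\C^\times)^2$ is normal, it is the normalisation of the fibre product. This proves (2).

Let $L_\pm$ be the orbifold line bundle on $X_\pm$ whose non-zero vectors form $U_\pm$. The pull-backs $q_\pm^*L_\pm$ are canonically identified away from $\bigcup_jE_j$. On $P$ they have frames $s_\pm$, and $s_-=u\cdot s_+$ for $u\ne0$. So the identification extends to a section of $q_+^*L_+\otimes q_-^*L_-\inv$ that vanishes like $u$. At a general point of $\{u=0\}$, the stabiliser is $\Z_{d_j^-}\times\Z_{d_j^+}$. It acts trivially along the divisor, and it acts on $u$ through a cyclic group of order $\ell_j$. Thus $u^{\ell_j}$ is a local equation for $E_j$ there. For sufficiently divisible $N$, the $N$th power of our section is a section of an ordinary line bundle, with divisor $\sum_j(N/\ell_j)E_j$. This gives the second formula in (3).

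For the first formula we adapt \cite[Remark 7.6]{TW}. Consider the Leray spectral sequence of $M\sst\times_{\SS^1}E\SS^1\to M_0$. Slice neighbourhoods retract equivariantly onto orbits, so the stalks at $[p]$ of the direct images are the groups $H^*_{\SS^1}(\SS^1\cdot p;\R)$. They vanish in degree one, and they vanish in degree two unless $p\in F$. Hence a class in $H^2_{\SS^1}(M\sst;\R)$ is pulled back from $M_0$ as soon as it vanishes at each point of $F$. Since $\Psi|_F=0$, this applies to the class of the equivariant form $\omega+\Psi$; let $\kappa$ be the resulting class on $M_0$. On $\Psi\inv(s)$, with connection form $\theta$, the same equivariant class is represented by the basic form $\omega-s\,d\theta$. Therefore $f_\pm^*\kappa=[\sigma_s]+2\pi s\,\eta_\pm$.
\end{proof}

\begin{remark}
If $\dim V_-=1$ at every point of $F$, then $f_-$ and $q_+$ are isomorphisms of complex spaces, so $X_+$ is a weighted blow-up of $X_-$. Isolated fixed points with weights $\{-1,1,\dots,1\}$ and $\{-2,1,\dots,1\}$ have $\ell_j=1$ and $\ell_j=2$, respectively. These two cases are Propositions 7.1 and 7.9 of \cite{TW}.
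\end{remark}

\begin{thebibliography}{LMTW}

\bibitem[APS]{APS} V. Apostolov, B. Pym and J. Streets, \emph{Poisson K-stability and the semiclassical Yau--Tian--Donaldson correspondence}, arXiv:2607.06688.

\bibitem[At]{At} M. Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[Bi]{Bi} D. Birkes, \emph{Orbits of linear algebraic groups}, Ann. of Math. \textbf{93} (1971), 459--475.

\bibitem[BK]{BK} C. Bjorndahl and Y. Karshon, \emph{Revisiting Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math. \textbf{62} (2010), 975--993.

\bibitem[DH]{DH} I. Dolgachev and Y. Hu, \emph{Variation of geometric invariant theory quotients}, Publ. Math. IH\'ES \textbf{87} (1998), 5--56.

\bibitem[Fu]{Fu} A. Fujiki, \emph{K\"ahler quotient and equivariant cohomology}, in: Moduli of vector bundles, Dekker, 1996.

\bibitem[GRS]{GRS} V. Georgoulas, J. Robbin and D. Salamon, \emph{The moment-weight inequality and the Hilbert--Mumford criterion}, Lecture Notes in Math. 2297, Springer, 2021.

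\bibitem[Go]{Go} L. Godinho, \emph{Blowing up symplectic orbifolds}, Ann. Global Anal. Geom. \textbf{20} (2001), 117--162.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem[HH]{HH} P. Heinzner and A. Huckleberry, \emph{Analytic Hilbert quotients}, in: Several complex variables, MSRI Publ. 37, 1999.

\bibitem[HL]{HL} P. Heinzner and F. Loose, \emph{Reduction of complex Hamiltonian $G$-spaces}, Geom. Funct. Anal. \textbf{4} (1994), 288--297.

\bibitem[HW]{HW} Y. Hu and X. Wang, \emph{Generalized moment maps, reduction and complex quotients}, arXiv:2508.07168.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

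\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Nonabelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

\bibitem[Mi]{Mi} G. Minty, \emph{Monotone (nonlinear) operators in Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{On covariant fiberings of Klein spaces}, Amer. J. Math. \textbf{77} (1955), 247--278.

\bibitem[Ne]{Ne} A. Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985), 419--459.

\bibitem[Sj]{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic reduction and multiplicities of representations}, Ann. of Math. \textbf{141} (1995), 87--129.

\bibitem[Th]{Th} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996), 691--723.

\bibitem[TW]{TW} S. Tolman and J. Watts, \emph{Tame circle actions}, arXiv:1510.01721.

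\bibitem[Vo]{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Univ. Press, 2002.

\bibitem[WY]{WY} X. Wang and X. Yang, \emph{Comparison of K\"ahler quotients of torus actions}, arXiv:2607.06345.

\end{thebibliography}

\end{document}
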